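\documentclass[parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,tikz-cd,hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PSC}{\mathcal{R}^{+}}
\newcommand{\CPSC}{\widetilde{\mathcal{R}}^{+}}
\newcommand{\DEC}{\mathcal{I}^{+}}
\newcommand{\Haus}{\mathcal{H}^{m-1}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Susp}{Susp}
\DeclareMathOperator{\conc}{conc}
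\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Concordance of positive scalar curvature metrics and the dominant energy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gl\"ockle constructed a map from the suspension of the space of positive scalar curvature metrics to the space of initial values strictly satisfying the dominant energy condition. For spin manifolds, he showed that homotopy classes with non-zero index difference survive under this map. We prove that every class survives unless it is null-concordant. This needs neither a spin structure nor an upper bound on the dimension. Combined with recent results on concordance, it yields non-trivial homotopy groups of the space of initial values on non-spin manifolds.
\end{abstract}

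\section{Introduction}
\subsection{Initial values and the comparison map}
A spacelike hypersurface $M$ of a time-oriented Lorentzian manifold inherits a Riemannian metric $g$ and a second fundamental form $K$. Such an initial value pair determines an energy density $\rho$ and a momentum density $j$ by
\[
2\rho=\scal^g+(\tr K)^2-|K|^2,\qquad j=\dv K-d\tr K .
\]
Throughout, $M$ is a closed connected manifold of dimension $n$. We write $\DEC(M)$ for the space of pairs that strictly satisfy the dominant energy condition, i.e.\ $\rho>|j|$, and $\PSC(M)$ for the space of positive scalar curvature (psc) metrics. Both carry the $C^\infty$-topology.

For a constant $\tau$, the pair $(g,\frac{\tau}{n}g)$ lies in $\DEC(M)$ if and only if
\begin{equation}\label{eq:umb}
\scal^g+\tfrac{n-1}{n}\tau^2>0 .
\end{equation}
The \emph{expanding} pairs of this kind, with $\tau>0$, all lie in one path component $\mathcal C^+$. The \emph{contracting} ones, with $\tau<0$, lie in a path component $\mathcal C^-$. If $g$ is psc, then every $\tau$ is allowed, so $g$ defines a path from contracting to expanding pairs. Gl\"ockle \cite{Gl1} assembled these paths into a comparison map
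\[
\Phi\colon S\PSC(M)\longrightarrow\DEC(M),
\]
where $S$ is the unreduced suspension with parameter $t\in[-1,1]$. Its values are pairs $(\bar g,\frac\tau n\bar g)$ with a constant $\tau$ that has the sign of $t$. At $[g,t]$ with $|t|\le\frac12$ one has $\bar g=g$, and on the two remaining cones $\bar g$ is contracted linearly to a fixed metric.

The main theorem of \cite{Gl1} concerns spin manifolds and has two parts. First, the index difference $\pi_k(\PSC(M),g_0)\to KO^{-n-k-1}(\{*\})$ factors over
\[
\Phi_*\circ\Susp\colon\pi_k(\PSC(M),g_0)\longrightarrow\pi_{k+1}(\DEC(M),(g_0,0)).
\]
Second, the index $\alpha(M)$ is an obstruction to $\mathcal C^+=\mathcal C^-$. In view of \cite{BER,CSS}, the first part provides many non-trivial homotopy groups of $\DEC(M)$. Later, enlargeability of a spin manifold was also shown to obstruct $\mathcal C^+=\mathcal C^-$ \cite{Gl2}, and the classes detected by the index were carried over to the non-strict condition \cite{AG} and to vacuum initial values \cite{GG}. As Gicquaud and Gl\"ockle point out \cite[Sec.~2]{GG}, all information on the higher homotopy groups of $\DEC(M)$ has so far come from Dirac operators.

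\subsection{Connection to concordance and main result}
A family of psc metrics over $S^k$ gives rise to a single psc metric on $M\times S^k$. The family is \emph{null-concordant} if this metric extends to a psc metric on $M\times D^{k+1}$ with a product collar. Hertl \cite{He} and Frenck and Hertl \cite{FH} organize this notion into a concordance space $\CPSC(M)$, together with a map
\[
\conc\colon\pi_k(\PSC(M),g_0)\longrightarrow\pi_k(\CPSC(M),g_0).
\]
The index difference factors over $\conc$ \cite{He}, but $\conc$ sees much more. For example, it detects classes coming from minimal hypersurface obstructions on non-spin manifolds \cite{FH}. We show that none of this information is lost in $\DEC(M)$.

\begin{Main}
Let $M$ be a closed connected manifold of dimension $n\ge4$.
\begin{enumerate}
\item For $g_0\in\PSC(M)$ and all $k\ge0$, there is a unique map $\overline{\conc}$ such that
\[
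\begin{tikzcd}[column sep=large]
\pi_k(\PSC(M),g_0)\ar[r,"\Phi_*\circ\Susp"]\ar[dr,"\conc"'] & \im(\Phi_*\circ\Susp)\ar[d,"\overline{\conc}"]\ar[r,hook] & \pi_{k+1}(\DEC(M),(g_0,0))\\
& \pi_k(\CPSC(M),g_0) &
\end{tikzcd}
\]
commutes. In particular, $\Phi_*\circ\Susp$ is non-trivial on every class that is not null-concordant.
\item If $n\ge5$, then $\mathcal C^+=\mathcal C^-$ if and only if $M$ admits a psc metric.
\end{enumerate}
\end{Main}

The proof has three steps. We first use the Jang equation with a capillary term \cite{SY2} to turn a compact family in $\DEC(M)$ into a family of pairs $(g,f)$, where $f$ is a function with $\scal^g+f^2-2|df|>0$. As in the work of Brendle and Wang \cite{BW}, the capillary parameter is kept positive, so that no singularities arise. A null-homotopy in $\DEC(M)$ then becomes a path of such pairs on $X=M\times S^{k+1}$.

In low dimensions, one could now find a psc hypersurface in $X\times\R$ as a $\mu$-bubble \cite{Gr2} and finish by surgery, in the manner of \cite{Ra}. As $k$ is arbitrary, this bubble may be singular. We therefore build the hypersurface by hand. Along the path, the metric is psc near the zero set of $f$, and this zero set sweeps back and forth through $X$. We glue the swept regions together and fold the resulting manifold whenever the direction changes. Folding requires smooth hypersurfaces that are mean convex after a conformal change, and their construction is the core of the article. It builds on Gromov's idea of smoothing a singular minimizer to a mean convex hypersurface and doubling along it, see \cite{Gr1} and \cite[Sec.~4.6.2]{Gr2}. Our minimizers need not be mean convex. We deal with this by trapping their singularities in a set of small volume on which the prescribed mean curvature is large.

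In the last step, surgery converts the folded manifold into the required null-concordance.

Together with the results of \cite{FH} and, for the second part, of \cite{OAI}, the main theorem has the following consequence.

\begin{Cor}\label{cor:intro}
Let $M$ be orientable of dimension $n\ge6$, let $g_0\in\PSC(M)$ and $\pi=\pi_1(M)$.
\begin{enumerate}
\item If there is a split surjection $\pi\to\Z^r$, then $\pi_k(\DEC(M),(g_0,0))$ contains a free abelian group of rank $\binom{r}{n+k}$ for every $k\ge2$.
\item If $M$ is spin, or if its universal cover is not spin, then $\pi_k(\DEC(M),(g_0,0))\ne0$ for every $k\ge1$ with $H_{n+k}(\pi;\Q)\ne0$.
\end{enumerate}
\end{Cor}

Some questions are not settled here. We do not prove that $\Phi_*\circ\Susp$ is injective, although for $k=0$ this follows for every $M$ on which concordance implies isotopy. We construct $\overline{\conc}$ only on the image of $\Phi_*\circ\Susp$, whereas the index difference of \cite{Gl1} is defined on the whole homotopy group. Finally, the second part of the main theorem makes no claim for $n=4$.

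The article is organized as follows. Section~\ref{sec:conc} reviews concordance and provides the surgery and gluing statements that we need. Section~\ref{sec:paths} produces psc manifolds from paths of initial values. Section~\ref{sec:compare} contains the proof of the main theorem and its applications. A smoothing lemma is deferred to the appendix.

\section{Concordance of positive scalar curvature metrics}\label{sec:conc}
We use $\Delta=\dv\nabla$. A \emph{domain} is a compact submanifold of codimension zero with smooth, possibly empty boundary. The mean curvature $H$ of a boundary is the sum of its principal curvatures and is positive for Euclidean balls.

\subsection{Families and the concordance space}
Let $(P,b)$ be a closed Riemannian manifold, $(g_z)_{z\in P}$ a smooth family of metrics on $M$ and $F\in C^\infty(M\times P)$. For the metric $G_L=g_z+L^2b$ on $M\times P$, we have
\begin{equation}\label{eq:adiabatic}
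\scal^{G_L}=\scal^{g_z}+O(L^{-2}),\qquad |dF|^2_{G_L}=|dF(\cdot,z)|^2_{g_z}+O(L^{-2})
\end{equation}
as $L\to\infty$, uniformly in any further compact parameter. In particular, $G_L$ is psc for large $L$ if all $g_z$ are.

\begin{Def}
A smooth family $S^k\to\PSC(M)$ is \emph{null-concordant} if, for large $L$, the metric $G_L$ extends to a psc metric on $M\times D^{k+1}$ that is a product near the boundary.
\end{Def}

By \eqref{eq:adiabatic}, the isotopy class of $G_L$ is independent of $b$ and of large $L$, and it depends only on the homotopy class of the family. As isotopic psc metrics are concordant, the same holds for being null-concordant. For $k=0$, the condition says that the two metrics of the family are concordant.

We need only the following description of $\CPSC(M)$, see \cite[Sec.~2.1]{FH}. An element of $\pi_k(\CPSC(M),g_0)$ is represented by a psc metric on $M\times\R^k$ that equals $g_0+dz^2$ outside a compact set. Two such metrics represent the same element if they are joined by a concordance on $M\times\R^k\times\R$ that equals $g_0+dz^2+dt^2$ for large $|z|$. A smooth family $(g_z)_{z\in\R^k}$ that equals $g_0$ outside a compact set is mapped by $\conc$ to the class of $g_{z/L}+dz^2$ for large $L$.

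\begin{Lem}\label{lem:conc}
The map $\conc$ is trivial on null-concordant classes.
\end{Lem}
\begin{proof}
Let $Q\subset\R^k$ be a cube whose interior contains the closure of $\{z:g_z\ne g_0\}$. Choose a smooth disk $D\subset\R^k\times[0,\infty)$ of dimension $k+1$ whose boundary contains a neighborhood of $Q\times\{0\}$ in $\R^k\times\{0\}$. On $\R^{k+1}\setminus\inter D$, consider the family that is $g_z$ on $Q\times(-\infty,0]$ and $g_0$ elsewhere. Choose a metric $b$ on this base that is a product near $\partial D$, and Euclidean both near $Q\times(-\infty,0]$ and outside a compact set. For large $L$, the resulting metric $G_L$ is psc. By assumption it extends over $M\times D$. After rescaling the coordinates, this is the required concordance.
\end{proof}

The following result is used only for the corollaries. Its first part is Theorem~A of \cite{FH}, in the form in which it is derived in Section~1.1 there. Its second part is their Theorem~D.

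\begin{Thm}[Frenck, Hertl \cite{FH}]\label{thm:FH}
Let $n\ge6$ and assume that $M$ admits a psc metric.
\begin{enumerate}
\item If $M$ is orientable and there is a split surjection $\pi_1(M)\to\Z^r$, then for all $g_0$ and $k\ge1$ the image of $\conc$ in $\pi_k(\CPSC(M),g_0)$ contains a free abelian group of rank $\binom{r}{n+k+1}$.
\item Let $k\ge0$ and let $N$ be a closed manifold of dimension $n+k+1$ without psc metrics. Assume that $N$ has the same stable tangential $2$-type as $M$ and that $TN$ is stably isomorphic to a bundle of rank $n$. Then $\conc$ is non-trivial on $\pi_k(\PSC(M),g_0)$ for some $g_0$.
\end{enumerate}
\end{Thm}

\subsection{Surgery and gluing}
We start with a relative form of the standard bordism theorem for psc metrics, cf.\ \cite{GL,RS}.

\begin{Prop}\label{prop:surgery}
Let $X_0$ be a compact connected manifold of dimension $m\ge5$ with possibly empty boundary $\Sigma$. Let $W$ be a compact manifold with $\partial W=X_0\cup_\Sigma Z$. Assume that there is a map $r\colon W\to X_0$ such that $r|_{X_0}$ is a homotopy equivalence and $r^*TX_0$ is stably isomorphic to $TW$. If $Z$ has a psc metric of the form $\gamma+ds^2$ near $\Sigma$, then so does $X_0$, with the same $\gamma$.
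\end{Prop}
\begin{proof}
As $\dim W\ge6$, surgeries in the interior of $W$ make $r$ $3$-connected \cite[Thm.~1.2]{Wa1}. Then the inclusion $X_0\to W$ is $2$-connected. By \cite[Thm.~3]{Wa2}, $W$ arises from a collar of $X_0$ by attaching handles of index at least $3$. Dually, $X_0$ arises from $Z$ by interior surgeries of codimension at least $3$. The surgery theorem \cite{GL,SY1} carries a psc metric through each of them without changing it near $\Sigma$.
\end{proof}

For a compact Riemannian manifold $D$ of dimension $m\ge3$, set $c_m=\frac{4(m-1)}{m-2}$ and
\[
\mathcal Y_D(\varphi)=\int_D\bigl(c_m|d\varphi|^2+\scal\varphi^2\bigr)+2\int_{\partial D}H\varphi^2 .
\]
We call $D$ \emph{conformally positive} if $\mathcal Y_D(\varphi)\ge c_0\|\varphi\|_{H^1}^2$ for some $c_0>0$ and all $\varphi\in C^\infty(D)$. This is a conformally invariant property, because multiplying the metric by $w^{4/(m-2)}$ turns $\mathcal Y_D(\varphi)$ into $\mathcal Y_D(w\varphi)$.

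\begin{Lem}\label{lem:glue}
Let $Z$ be obtained from finitely many conformally positive manifolds by identifying pairs of boundary components isometrically. Assume that near the remaining boundary $\Sigma$, the metric is $\gamma+ds^2$ with $\gamma$ psc. Then $Z$ has a psc metric that equals $\gamma+ds^2$ near $\Sigma$.
\end{Lem}
\begin{proof}
On each piece choose a conformal factor $w>0$ that equals $1$ on the seams and outside a small neighborhood of them, with outer normal derivative $-2H/c_m$. After this conformal change, the seams are still identified isometrically and have $H=0$ from both sides. Hence the form $\int_Z(c_m|d\varphi|^2+\scal\varphi^2)$, computed piecewise, is coercive on $H^1(Z)$.

By \cite[Prop.~3.1]{Mi}, the glued metric is a uniform limit of $C^2$-metrics that agree with it outside shrinking neighborhoods of the seams and whose scalar curvatures are uniformly bounded below. We may take them to be smooth. The integral of $\varphi^2$ over these neighborhoods is $o(1)\|\varphi\|^2_{H^1}$, by the Sobolev inequality. So the form is still coercive for one of these smooth metrics.

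Attach a half-infinite cylinder over $(\Sigma,\gamma)$. On the resulting manifold, $\mathcal L=-c_m\Delta+\scal$ is coercive. Choose a compactly supported smooth $q\ge0$ with $\scal+q>0$, and solve $\mathcal Lv=q$ in $H^1$. Testing with the negative part of $v$ shows that $v\ge0$. By elliptic estimates, $v$ is smooth and tends to zero in $C^2$ along the cylinder. We have $\mathcal L(1+v)=\scal+q>0$, and this positivity persists if $v$ is cut off far out on the cylinder. Multiply the metric by $(1+v)^{4/(m-2)}$ and truncate the cylinder.
\end{proof}

\section{Positive scalar curvature from paths of initial values}\label{sec:paths}
\subsection{The Jang equation and admissible pairs}
\begin{Def}
An \emph{admissible pair} on a closed manifold consists of a Riemannian metric $g$ and a smooth function $f$ with $\scal^g+f^2-2|df|_g>0$.
\end{Def}

\begin{Prop}\label{prop:jang}
Let $(g_z,K_z)_{z\in B}$ be a smooth family in $\DEC(M)$ over a compact manifold $B$, possibly with boundary. Let $B_0\subset B$ be a closed set such that for $z\in B_0$ we have $K_z=\frac{\tau_z}{n}g_z$ with a constant $\tau_z$. Then there are $\lambda>0$ and a smooth family of admissible pairs $(\tilde g_z,f_z)_{z\in B}$ with $(\tilde g_z,f_z)=(g_z,\lambda\tau_z)$ for all $z\in B_0$.
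\end{Prop}
\begin{proof}
We suppress $z$. For a function $u$ on $M$, put
\[
\hat g=g+du\otimes du,\qquad v=\frac{\nabla u}{\sqrt{1+|du|^2}},\qquad \II=\frac{\nabla^2u}{\sqrt{1+|du|^2}},\qquad \theta=\tr_{\hat g}(\II-K).
\]
For each $\varepsilon>0$, the equation $\theta=\varepsilon u$ has a unique smooth solution, which depends smoothly on $z$. This is the argument of \cite[Sec.~4]{SY2}, which we recall. Evaluating the equation at the extrema of $u$ bounds $\varepsilon|u|$. Differentiating it along $\nabla u$ and evaluating at a maximum of $|du|^2$ bounds $\varepsilon|du|$. The equation is then uniformly elliptic, and higher estimates follow. Its linearization has zeroth order coefficient $-\varepsilon$ and is thus invertible. The continuity method, applied to $sK$ with $s\in[0,1]$, gives existence. The maximum principle gives uniqueness, and the implicit function theorem gives smooth dependence.

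Let $Y=(\II-K)(v,\cdot)$. The Schoen--Yau identity states that
\[
\scal^{\hat g}=2\bigl(\rho-j(v)\bigr)+|\II-K|^2_{\hat g}+2|Y|^2_{\hat g}-2\dv_{\hat g}Y+\theta^2+2\theta\tr_gK+2\,d\theta(v),
\]
see \cite[Sec.~2]{SY2} and, for arbitrary $\theta$, the generalized identity of \cite{BK} with warping factor $1$. This is a pointwise computation that holds in every dimension. From now on, norms and differential operators refer to $\hat g$.

Choose $\delta,\kappa>0$ with $2(\rho-|j|_g)\ge\delta$ and $|\tr_gK|\le\kappa$ for all $z$. As $|v|_g<1$ and $d\theta(v)=\varepsilon\,du(v)\ge0$, we obtain
\[
\scal^{\hat g}+2\dv Y-2|Y|^2\ge\delta+\theta^2-2\kappa|\theta| .
\]
Fix $\Lambda>0$ with $\kappa^2/\Lambda^2\le\delta/4$ and then $\varepsilon$ with $4\Lambda\varepsilon\le\delta/4$. Put $F=-\Lambda\theta$ and $V=\scal^{\hat g}+F^2-4\Lambda\varepsilon$. Since $|du|_{\hat g}\le1$, we have $|dF|\le\Lambda\varepsilon$. Moreover $F^2-2\kappa|\theta|\ge-\kappa^2/\Lambda^2$, so
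\begin{equation}\label{eq:V}
V+2\dv Y-2|Y|^2\ge\delta/2 .
\end{equation}
Integration by parts gives $\int(2|d\varphi|^2+V\varphi^2)\ge\frac\delta2\int\varphi^2$ for all $\varphi$. Therefore the logarithm $\psi$ of a positive first eigenfunction of $-2\Delta+V$ satisfies
\begin{equation}\label{eq:psi}
V-2\Delta\psi-2|d\psi|^2>0 .
\end{equation}
For $z\in B_0$, the solution is the constant $u=-\tau_z/\varepsilon$. Then $\hat g=g$, $Y=0$ and $F=\Lambda\tau_z$, and \eqref{eq:V} shows that $\psi=0$ satisfies \eqref{eq:psi}. The condition \eqref{eq:psi} is convex in $\psi$ and open in $z$. A partition of unity on $B$ thus yields a smooth family of solutions $\psi$ of \eqref{eq:psi} that vanishes over $B_0$.

Set $\tilde g=e^{2\psi/(n-1)}\hat g$ and $f=2e^{-\psi/(n-1)}F$. Then
\begin{multline*}
e^{2\psi/(n-1)}\bigl(\scal^{\tilde g}+f^2-2|df|_{\tilde g}\bigr)\\
\ge\scal^{\hat g}-2\Delta\psi-\tfrac{n-2}{n-1}|d\psi|^2+4F^2-4|dF|-\tfrac4{n-1}|F|\,|d\psi| .
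\end{multline*}
We have $\frac4{n-1}|F||d\psi|\le\frac n{n-1}|d\psi|^2+2F^2$, so the right hand side is positive by \eqref{eq:psi}. The claim follows with $\lambda=2\Lambda$.
\end{proof}

\subsection{Construction of folds}
In this subsection, $(X,g)$ is a closed Riemannian manifold of dimension $m\ge3$. The aim is the following estimate, which provides the hypersurfaces along which we will fold. What matters later is that the constant $4$ is smaller than $c_m$.

\begin{Prop}\label{prop:fold}
Let $h\le0$ be a smooth function on $X$, let $Q$ be a compact subset of the interior of $\{h=0\}$, and let $\eta>0$. Then there is a domain $C\subset X$ with $Q\subset\inter C$ such that all $\varphi\in C^\infty(X)$ satisfy
\[
-2\int_{\partial C}H\varphi^2\le\int_{C\cap\{h<0\}}\Bigl((4+\eta)|d\varphi|^2+\bigl(2|dh|-h^2+\eta\bigr)\varphi^2\Bigr).
\]
\end{Prop}

For $p\in C^\infty(X)$, a \emph{$p$-minimizer} is a set $E\subset X$ of finite perimeter that minimizes $\mathcal A_p(E)=\Per(E)-\int_Ep$. Such sets exist. We choose the representative that is closed and whose boundary is the closure of the reduced boundary $\partial^*E$. We use the following classical facts, see \cite[Part~III]{Ma} and \cite[\S\S36--37]{Si}.
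\begin{enumerate}
\item[(R1)] Outside a closed set $\Sing E$, which is nowhere dense in $\partial E$, the boundary $\partial E$ is a smooth hypersurface with $H=p$.
\item[(R2)] Let $E_i$ be $p_i$-minimizers with $\sup_i\|p_i\|_\infty<\infty$. Rescale them about arbitrary points by factors tending to infinity. Then a subsequence converges in $L^1_{\mathrm{loc}}$ to a perimeter minimizing set in $\R^m$. Limits of boundary points are boundary points, and limits of singular points are singular points.
\item[(R3)] A boundary point is regular if some tangent cone at it contains, or is contained in, a half-space through its vertex.
\end{enumerate}
The statements (R1) and (R3) also apply to the limits in (R2). The inequality
\begin{equation}\label{eq:submod}
\Per(E\cup E')+\Per(E\cap E')\le\Per(E)+\Per(E')
\end{equation}
gives $\mathcal A_{p'}(E\cup E')+\mathcal A_p(E\cap E')\le\mathcal A_{p'}(E')+\mathcal A_p(E)$ for $p\le p'$. Consequently:
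\begin{enumerate}
\item[(R4)] If $p\le p'$, then every $p$-minimizer is contained in a $p'$-minimizer.
\end{enumerate}

\begin{Lem}\label{lem:porous}
For all $\Lambda,\varepsilon>0$ there is an $r>0$ with the following property. Let $\mathcal E$ be a collection of minimizers, for functions bounded in absolute value by $\Lambda$, that is totally ordered by inclusion. Then the $r$-neighborhood of $S=\bigcup_{E\in\mathcal E}\Sing E$ has volume at most $\varepsilon$.
\end{Lem}
\begin{proof}
We first claim that there is a $c>0$, independent of $\mathcal E$, such that every ball of radius $s\le c$ contains a ball of radius $cs$ disjoint from $S$. Otherwise there are collections $\mathcal E_i$ and balls of radii $s_i\to0$ such that, after rescaling them to unit size, every point of the unit ball is a limit of points of the corresponding sets $S_i$.

Choose $E_i\in\mathcal E_i$ with singular points converging to the origin. By (R2), a subsequence converges to some $E_\infty$ with $0\in\partial E_\infty$. Pick a regular point $y\in\partial E_\infty$ in the unit ball. Now choose $E_i'\in\mathcal E_i$ with singular points converging to $y$. A further subsequence converges to some $E'_\infty$, which is singular at $y$ and which contains, or is contained in, $E_\infty$. The tangent cone of $E_\infty$ at $y$ is a half-space, so this contradicts (R3). The claim follows.

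We now work in finitely many charts. By the claim, there is an integer $N$ such that whenever a sufficiently small cube is divided into $N^m$ congruent cubes, one of them misses $S$. After $\ell$ successive subdivisions, the cubes meeting $S$ have total volume at most a constant times $(1-N^{-m})^\ell$. Adding their neighbors increases this by a bounded factor. The enlarged collection covers the $r$-neighborhood of $S$ for some $r$ that depends on $\ell$ but not on $\mathcal E$. Choose $\ell$ large.
\end{proof}

\begin{Lem}\label{lem:trap}
Let $p_0\in C^\infty(X)$ and $a,\varepsilon>0$. There are a smooth function $p\ge p_0$ with $\|p-p_0\|_{L^m}\le\varepsilon$, a $p$-minimizer $E$ and an open set $U\supset\Sing E$ such that $p\ge p_0+a$ on $U$.
\end{Lem}
\begin{proof}
Let $0<r\le1$. For $x\in X$, let $\beta_x\colon X\to[0,1]$ be smooth, equal to $1$ on $B_r(x)$ and supported in $B_{2r}(x)$. Start with a $p_0$-minimizer $E_0$ and $U_0=\varnothing$. As long as $E_i$ has a singular point $x_{i+1}\notin U_i$, set
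\[
p_{i+1}=p_i+a\beta_{x_{i+1}},\qquad U_{i+1}=U_i\cup B_r(x_{i+1}),
\]
and use (R4) to choose a $p_{i+1}$-minimizer $E_{i+1}\supset E_i$. The points $x_i$ have mutual distance at least $r$, so the process stops. Let $p$, $E$ and $U$ be the final data. Then $\Sing E\subset U$ and $p\ge p_0+a$ on $U$.

Each point of $X$ lies in at most $N$ of the balls $B_{2r}(x_i)$, where $N$ depends only on $(X,g)$. Hence $0\le p_i-p_0\le Na$ for all $i$, independently of $r$. The function $p-p_0$ is supported in the $2r$-neighborhood of $\bigcup_i\Sing E_i$. By Lemma~\ref{lem:porous}, its $L^m$-norm is at most $\varepsilon$ if $r$ was chosen small enough.
\end{proof}

Once the singularities are trapped in this way, they can be rounded off. The following lemma is proved in the appendix.

\begin{Lem}\label{lem:smooth}
Let $E$ be a $p$-minimizer, $a\ge0$, and $U\supset\Sing E$ an open set on which $p\ge a+1$. Let $Q\subset\inter E$ be compact. Then there is a domain $C\subset E$ with $Q\subset\inter C$ that coincides with $E$ in a neighborhood of $X\setminus U$ and satisfies $H>a$ on $\partial C\cap U$.
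\end{Lem}

\begin{proof}[Proof of Proposition~\ref{prop:fold}]
Choose a domain $B$ in the interior of $\{h=0\}$ with $Q\subset\inter B$. Let $\xi$ be a vector field with $|\xi|\le1$ that restricts to the outer unit normal of $\partial B$. Choose a smooth $q\ge0$, supported in $\{h=0\}$, with $q>\dv\xi$ on $B$. Put $p_0=h+q$.

Every $p$-minimizer $E$ with $p\ge p_0$ contains $B$. Indeed, $\Per(B)=\int_B\dv\xi$ and $\Per(E\cap B)\ge\int_{E\cap B}\dv\xi$. So \eqref{eq:submod} gives
\[
0\le\mathcal A_p(E\cup B)-\mathcal A_p(E)\le\int_{B\setminus E}(\dv\xi-p),
\]
and the integrand is negative.

Let $c_X$ be a constant such that $\|w\|_{L^{m/(m-1)}}\le c_X\|w\|_{BV}$ on $X$, and let $0<\varepsilon\le\frac12$. By Lemma~\ref{lem:trap}, we find $p\ge p_0$, $E$ and $U$ with $\|p-p_0\|_{L^m}\le\varepsilon/c_X$ and $p\ge3\max|h|+1$ on $U$. Let $C$ be given by Lemma~\ref{lem:smooth} with $a=3\max|h|$. Write $\Gamma=\partial C\setminus U$ and $\Gamma'=\partial C\cap U$. Then $\Gamma$ lies in the regular part of $\partial E$, and
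\begin{equation}\label{eq:H}
H=p\ge-|h|\ \text{ on }\Gamma,\qquad H\ge3|h|\ \text{ on }\Gamma'.
\end{equation}

Let $w=|h|\varphi^2=-h\varphi^2$ and $A_t=C\cap\{w>t\}$ for $t>0$. Since $A_t\subset E$, we have
\[
\Per(E\setminus A_t)=\Per(E)+\Per(A_t)-2\Haus(\partial^*A_t\cap\partial^*E).
\]
Thus $\mathcal A_p(E)\le\mathcal A_p(E\setminus A_t)$ implies
\[
2\Haus(\Gamma\cap\{w>t\})\le\Per(A_t)+\int_{A_t}p .
\]
For almost every $t$, we have $\Per(A_t)\le\Haus(\partial C\cap\{w>t\})+\Haus(C\cap\{w=t\})$. Integrating over $t$ and using the coarea formula, we get
\[
\int_\Gamma w\le\int_{\Gamma'}w+\int_C\bigl(|dw|+pw\bigr).
\]
As $qw=0$, we have $pw=hw+(p-p_0)w$. H\"older's inequality and the Sobolev inequality on $X$, applied to the extension of $w|_C$ by zero, give
\[
\int_C(p-p_0)w\le\varepsilon\Bigl(\int_C(|dw|+w)+\int_\Gamma w+\int_{\Gamma'}w\Bigr).
\]
We combine the last two inequalities with \eqref{eq:H}. As $\frac{1+\varepsilon}{1-\varepsilon}\le3$, the result is
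\[
-\int_{\partial C}H\varphi^2\le\int_\Gamma w-3\int_{\Gamma'}w\le\frac1{1-\varepsilon}\int_C\bigl((1+\varepsilon)|dw|+(h+\varepsilon)w\bigr).
\]
The last integrand vanishes on $\{h=0\}$. Elsewhere we use $hw=-h^2\varphi^2$ and
\[
|dw|\le|dh|\varphi^2+\tfrac12h^2\varphi^2+2|d\varphi|^2 .
\]
This proves the estimate if $\varepsilon$ is small in terms of $\eta$ and $\|h\|_{C^1}$.
\end{proof}

\subsection{The folded manifold of a path}
\begin{Thm}\label{thm:path}
Let $X$ be a closed manifold of dimension $m\ge3$ and $(g_t,f_t)_{t\in[0,1]}$ a continuous path of admissible pairs on $X$ with $f_1<0$. Assume that $X_0=\{f_0\ge0\}$ is a domain with possibly empty boundary $\Sigma=\{f_0=0\}$, and that $g_0=\gamma+ds^2$ near $\Sigma$. Then there is a compact codimension zero submanifold $W\subset X\times[0,\infty)$ with
\[
\partial W=(X_0\times\{0\})\cup_\Sigma Z,
\]
such that $Z$ has a psc metric that equals $\gamma+ds^2$ near $\Sigma$.
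\end{Thm}
\begin{proof}
Note that $\gamma$ is psc, since an admissible pair has positive scalar curvature where $f=0$.

\emph{Step 1: Two folds for each time.} Choose $\delta>0$ with $\scal^{g_t}+f_t^2-2|df_t|\ge2\delta$ for all $t$, and $c>0$ with $10c\max_{t}\|f_t\|_\infty\le\delta$. Let $\beta\colon\R\to(-\infty,0]$ be smooth with $0\le\beta'\le1$, with $\beta(s)=0$ for $s\ge-4c$ and with $\beta(s)=s+5c$ for $s\le-6c$. Then $s^2-\beta(s)^2\le10c|s|$ for $s\le4c$. The functions $h_t^\pm=\beta(\pm f_t)$ therefore satisfy
\begin{equation}\label{eq:hpm}
\scal^{g_t}+(h_t^\pm)^2-2|dh_t^\pm|\ge\delta\quad\text{on }\{\pm f_t\le4c\}.
\end{equation}
In particular, $\scal^{g_t}\ge\delta$ on $\{|f_t|\le4c\}$.

Apply Proposition~\ref{prop:fold} to $g_t$ and $h_t^\pm$, with $\eta=\frac12\min\{\delta,c_m-4\}$. We obtain domains $C_t^\pm$ with
\begin{equation}\label{eq:contain}
\{\pm f_t\ge-3c\}\subset\inter C_t^\pm .
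\end{equation}
Let $R$ be a measurable set with
\[
C_t^\pm\cap\{\pm f_t<-4c\}\subset R\subset C_t^\pm\cap\{\pm f_t\le4c\}.
\]
By \eqref{eq:hpm}, all $\varphi\in C^\infty(X)$ satisfy, with respect to $g_t$,
\begin{equation}\label{eq:half}
\int_R\bigl(c_m|d\varphi|^2+\scal\varphi^2\bigr)+2\int_{\partial C_t^\pm}H\varphi^2\ge\eta\int_R\bigl(|d\varphi|^2+\varphi^2\bigr).
\end{equation}

\emph{Step 2: The pieces.} Let $\zeta\colon\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-c]$ and to $0$ on $[c,\infty)$. Choose times $0=t_0<\dots<t_N=1$. For the rest of the proof, the index $i$ stands for $t_i$. If the subdivision is fine enough, then $|f_i-f_{i-1}|\le c/2$, and the metrics
\[
g_i'=\zeta(f_i)\,g_{i-1}+(1-\zeta(f_i))\,g_i
\]
have scalar curvature at least $\delta/2$ on $\{|f_i|\le2c\}$. This holds because $g_t$ is uniformly continuous in $C^2$ and $\zeta(f_t)$ is bounded in $C^2$. We define
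\begin{align*}
D_0&=C_0^+\cap\{f_0\le0\}&&\text{with the metric }g_0,\\
D_i'&=C_{i-1}^+\cap C_i^-&&\text{with the metric }g_i',\quad1\le i\le N,\\
D_i&=C_i^+\cap C_i^-&&\text{with the metric }g_i,\quad1\le i\le N-1 .
\end{align*}
By \eqref{eq:contain}, these are domains with boundaries
\[
\partial D_0=\Sigma\sqcup\partial C_0^+,\qquad\partial D_i'=\partial C_{i-1}^+\sqcup\partial C_i^-,\qquad\partial D_i=\partial C_i^-\sqcup\partial C_i^+ .
\]

All of them are conformally positive. To see this for $D_i'$, split it into three parts according to the value of $f_i$.
\begin{itemize}
\item The part where $f_i\le-2c$ is $C_{i-1}^+\cap\{f_i\le-2c\}$. It contains $\partial C_{i-1}^+$, carries the metric $g_{i-1}$, and is an allowed set $R$ in \eqref{eq:half} for $C_{i-1}^+$.
\item The part where $f_i\ge2c$ is $C_i^-\cap\{f_i\ge2c\}$. It contains $\partial C_i^-$, carries the metric $g_i$, and is an allowed set $R$ for $C_i^-$.
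\item On the remaining part, the scalar curvature is at least $\delta/2$.
\end{itemize}
Adding the three estimates shows that $\mathcal Y_{D_i'}$ is coercive. The same argument applies to $D_i$. For $D_0$, we use \eqref{eq:half} with $R=D_0$ and the fact that $H=0$ on $\Sigma$.

\emph{Step 3: Gluing.} Form the chain
\[
Z=D_0\cup_{\partial C_0^+}D_1'\cup_{\partial C_1^-}D_1\cup_{\partial C_1^+}D_2'\cup\dots\cup_{\partial C_{N-1}^+}D_N' .
\]
Adjacent pieces carry the same metric along their common seam. Since $f_N<0$, we have $C_N^-=X$ by \eqref{eq:contain}. Thus $\partial Z=\Sigma$, and Lemma~\ref{lem:glue} provides the required metric on $Z$.

Finally, let $A_0=X_0$ and $A_i=X\setminus\inter C_i^-$ for $i\ge1$, so that $A_N=\varnothing$. Both $A_i$ and $A_{i+1}$ lie in $\inter C_i^+$. Moreover, $D_i=C_i^+\setminus\inter A_i$ and $D'_{i+1}=C_i^+\setminus\inter A_{i+1}$. Set
\[
W=\bigcup_{i=0}^{N-1}\bigl(A_i\times[2i,2i+1]\bigr)\cup\bigl(C_i^+\times[2i+1,2i+2]\bigr).
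\]
Its boundary consists of $X_0\times\{0\}$, the horizontal pieces $D_i\times\{2i+1\}$ and $D'_{i+1}\times\{2i+2\}$, and vertical cylinders over $\Sigma$ and over the seams. After rounding the corners, $W$ has the stated form.
\end{proof}

\section{Comparing homotopy and concordance}\label{sec:compare}
\subsection{Main theorem}
We can now prove the main theorem in the following form. Recall that $M$ is closed and connected of dimension $n\ge4$.

\begin{Thm}\label{thm:main}
\begin{enumerate}
\item Let $k\ge0$ and let $g\colon S^k\to\PSC(M)$ be a smooth family. If $\Phi\circ Sg\colon S^{k+1}\to\DEC(M)$ is null-homotopic, then $g$ is null-concordant.
\item If $n\ge5$ and $\mathcal C^+=\mathcal C^-$, then $M$ admits a psc metric.
\end{enumerate}
\end{Thm}
\begin{proof}
We begin with the second part. As $\DEC(M)$ is open in the space of all pairs, there is a smooth path in it from an expanding to a contracting pair. Proposition~\ref{prop:jang} turns it into a path of admissible pairs on $M$ with $f_0>0$ and $f_1<0$. Theorem~\ref{thm:path} applies with $X=X_0=M$ and $\Sigma=\varnothing$. The projection $W\subset M\times\R\to M$ satisfies the assumptions of Proposition~\ref{prop:surgery}, so $M$ admits a psc metric.

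For the first part, regard $S^k\times[-\frac12,\frac12]$ as a collar of the equator in $S^{k+1}$. The family $\Phi\circ Sg$ has the form $(\bar g,\frac\tau n\bar g)$, where $\bar g=g_z$ at the point $(z,t)$ of the collar, and where the function $\tau$ on $S^{k+1}$ has the sign of $t$. We may assume that $\bar g$ and $\tau$ are smooth. To arrange this, first interpolate linearly from $\tau$ to a smooth function with the same sign that is very large in absolute value outside the collar. Then interpolate linearly from $\bar g$ to a smooth family with the same values on the collar. By \eqref{eq:umb}, both homotopies stay in $\DEC(M)$.

The family meets $\mathcal C^-$ and is null-homotopic. Hence there is a smooth homotopy $S^{k+1}\times[0,1]\to\DEC(M)$ from it to a constant family with a contracting value. Apply Proposition~\ref{prop:jang} with $B_0=S^{k+1}\times\{0,1\}$. We obtain a smooth family of admissible pairs on $M$ that equals $(\bar g,\lambda\tau)$ at time $0$ and whose function is a negative constant at time $1$.

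Choose a metric $b$ on $S^{k+1}$ that is a product $b_0+dt^2$ on the collar. For each time, assemble the metrics of the family to the metric $G_L$ on $X=M\times S^{k+1}$, and assemble its functions to a function on $X$. For large $L$, this is a path of admissible pairs on $X$, by \eqref{eq:adiabatic}. At time $1$ the function is negative. At time $0$ it is non-negative precisely on $X_0=M\times D^{k+1}$, where $D^{k+1}$ is the upper hemisphere, and it vanishes precisely on $\Sigma=M\times S^k$. Near $\Sigma$, the metric is $\gamma+L^2dt^2$ with $\gamma=g_z+L^2b_0$.

Theorem~\ref{thm:path} now provides $W$ and $Z$. Let $r$ be the composition
\[
W\subset M\times S^{k+1}\times\R\longrightarrow M\longrightarrow X_0
\]
of the projection with the inclusion of a fiber. Its restriction to $X_0$ is a homotopy equivalence. As spheres are stably parallelizable, $r^*TX_0$ is stably isomorphic to $TW$. Since $\dim X_0=n+k+1\ge5$, Proposition~\ref{prop:surgery} shows that $\gamma$ extends to a psc metric on $M\times D^{k+1}$ with a product collar.
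\end{proof}

\begin{proof}[Proof of the Main Theorem]
For $k\ge1$, both $\Phi_*\circ\Susp$ and $\conc$ are homomorphisms. By Theorem~\ref{thm:main} and Lemma~\ref{lem:conc}, the kernel of the first is contained in the kernel of the second. So $\overline{\conc}$ exists and is a homomorphism.

For $k=0$, suppose that $g,g'\in\PSC(M)$ have the same image in $\pi_1(\DEC(M),(g_0,0))$. The loop associated with the family $(g,g')$ over $S^0$ is freely homotopic to the product of the first image with the inverse of the second. It is therefore null-homotopic, and Theorem~\ref{thm:main} shows that $g$ and $g'$ are concordant. Uniqueness of $\overline{\conc}$ is clear for all $k$.

One implication of the second part is contained in Theorem~\ref{thm:main}. The other one follows from \eqref{eq:umb}.
\end{proof}

\subsection{Corollaries and examples}
If $M$ admits psc metrics, then all pairs $(g,0)$ with $g\in\PSC(M)$ lie in $\mathcal C^+=\mathcal C^-$. So the choice of $g_0$ does not affect the isomorphism type of the homotopy groups below. Combining the main theorem with the second part of Theorem~\ref{thm:FH} turns obstructions to psc in higher dimensions, of whatever origin, into homotopy classes of initial values.

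\begin{Cor}\label{cor:obstruction}
Let $n\ge6$, $g_0\in\PSC(M)$ and $k\ge1$. Assume that there is a closed manifold $N$ of dimension $n+k$ without psc metrics that has the same stable tangential $2$-type as $M$ and whose tangent bundle is stably isomorphic to a bundle of rank $n$. Then $\pi_k(\DEC(M),(g_0,0))\ne0$.
\end{Cor}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
By the main theorem, a subgroup of the abelian group $\pi_k(\DEC(M),(g_0,0))$ surjects onto the image of $\conc$ in degree $k-1$. The first part therefore follows from the first part of Theorem~\ref{thm:FH}.

For the second part, recall that framed bordism and homology agree rationally. So there is a closed stably framed manifold $N$ of dimension $n+k$ with a map to $B\pi$ that represents a non-zero rational homology class. By framed surgery, we may assume that $N$ is connected and that the map is an isomorphism on fundamental groups. If $M$ is spin, then $M$ and $N$ both have the stable tangential $2$-type $B\mathrm{Spin}\times B\pi$.

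In the other case, replace $N$ by its connected sum with the non-trivial linear $S^{n+k-2}$-bundle over $S^2$. Then $M$ and $N$ both have the $2$-type $B\mathrm{SO}\times B\pi$, and $TN$ is stably isomorphic to a bundle of rank $2$.

By \cite{OAI}, the rational fundamental class of a closed connected oriented psc manifold maps to zero in the homology of its fundamental group. Hence $N$ has no psc metric in either case, and Corollary~\ref{cor:obstruction} applies.
\end{proof}

\begin{Ex}
Thompson's group $F$ is finitely presented and satisfies $H_i(F;\Z)\cong\Z^2$ for all $i\ge1$ \cite{BG}. Let $n\ge6$. Performing $0$- and $1$-surgeries on $S^n$, we obtain a spin manifold $M_1$ with fundamental group $F$ that carries a psc metric. Its connected sum $M_2$ with the non-trivial linear $S^{n-2}$-bundle over $S^2$ also carries one, and the universal cover of $M_2$ is not spin. By Corollary~\ref{cor:intro},
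\[
\pi_k(\DEC(M_i),(g_0,0))\ne0\qquad\text{for all }k\ge1\text{ and }i=1,2 .
\]
For $M_1$, this includes the degrees with $n+k\equiv3,5,6,7\bmod8$, in which the target of the index difference of \cite{Gl1} vanishes. For $M_2$, that index difference is not defined.
\end{Ex}

\appendix
\section{On the smoothing of minimizers}
This appendix contains the proof of Lemma~\ref{lem:smooth}. It is a relative version of the smoothing by equidistant hypersurfaces in \cite{Gr1}.

We use the regularized maximum $\mathrm M_\kappa$ of \cite[Lem.~I.5.18]{De}. For $\kappa>0$, this is a smooth convex function of finitely many real variables, whose partial derivatives are non-negative and sum to $1$. It satisfies $\max\le\mathrm M_\kappa\le\max+\kappa$ and is the identity in the case of one variable. A variable that lies at least $2\kappa$ below the maximum can be omitted without changing the value.

We call a smooth function $w$ \emph{good} at a point if $dw\ne0$ there and the level set through this point has mean curvature greater than $a$ with respect to the normal $\nabla w/|\nabla w|$.

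\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
If $\Sing E=\varnothing$, take $C=E$. Otherwise choose an open set $V\supset\Sing E$ and a smooth function $\chi\colon X\to[0,1]$ that is supported in $U$ and equals $1$ near $\overline V$. Let $d$ be the signed distance to $\partial E$, positive in $\inter E$. For small $\sigma>0$, with $2\sigma<d$ on $Q$, put
\[
v=\sigma\chi-d,\qquad T=\{v=0\}.
\]
Then $\{v\le0\}\subset E$.

\emph{Step 1: Away from the singular set.} The compact set $\partial E\setminus V$ consists of regular points, so $d$ is smooth on a fixed neighborhood of it. There $v\to-d$ smoothly as $\sigma\to0$. Hence, for small $\sigma$, the function $v$ is smooth with $dv\ne0$ near $T\setminus V$, and it is good on $(T\setminus V)\cap\supp\chi$.

\emph{Step 2: Local barriers.} Let $x\in T\cap\overline V$, so that $d(x)=\sigma$. Let $y\in\partial E$ be a nearest point to $x$. For small $\sigma$, it lies in $U$. It is regular by (R3), as $B_\sigma(x)\subset E$, and $H(y)\ge a+1$.

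Choose a small piece of hypersurface that is tangent to $\partial E$ at $y$, is disjoint from $\inter E$, and has principal curvatures at $y$ smaller by $\frac1{2m}$ than those of $\partial E$. The segment from $y$ to $x$ has no focal point of $\partial E$ before $x$. So it has no focal point of the new hypersurface up to and including $x$. Inverting the normal exponential map of the new hypersurface gives a smooth distance function $d_x\ge d$ near $x$, with $d_x(x)=\sigma$. By the Riccati equation, its level set through $x$ has mean curvature at least $a+\frac12-\sigma\max|\mathrm{Ric}|$. If $\sigma$ was chosen small enough, then $v_x=\sigma-d_x$ is thus good at $x$. It satisfies $v_x\le v$ near $x$ and $v_x(x)=0$.

Choose $0<s<\sigma$ and then $\epsilon>0$ so small that $\overline{B_s(x)}$ lies in the interior of $\{\chi=1\}$ and that
\[
b_x=v_x+\epsilon\bigl(s^2-2\dist(x,\cdot)^2\bigr)
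\]
is smooth and good on $\overline{B_s(x)}$. Then $b_x(x)>0$, and $b_x<v$ on $\partial B_s(x)$. By compactness, there are finitely many such functions $b_1,\dots,b_N$ such that at every point of $T\cap\overline V$ one of them is defined and positive.

\emph{Step 3: Taking the maximum.} For $A>0$, write $\tilde w=(e^{Aw}-1)/A$. If $w$ is good on a compact set and $A$ is large, then near this set
\begin{equation}\label{eq:convex}
\tr_P\nabla^2\tilde w>a\,|d\tilde w|\qquad\text{for all tangent hyperplanes }P .
\end{equation}
Indeed, \eqref{eq:convex} is equivalent to $\tr_P\nabla^2w+A\,|dw|_P|^2>a|dw|$. This holds for $P$ close to $\ker dw$ because $w$ is good, and for all other $P$ once $A$ is large. Fix $A$ such that \eqref{eq:convex} holds for each $b_i$ on its closed ball and for $v$ near $(T\setminus V)\cap\supp\chi$. Define
\[
u=\mathrm M_\kappa(\tilde v,\tilde b_1,\dots,\tilde b_N),
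\]
where $\tilde b_i$ is omitted outside its ball. For small $\kappa$, the variable $\tilde b_i$ can also be omitted near the boundary of its ball. So $u$ is continuous, and $u\ge\tilde v$.

Consider a zero of $u$ near which $\tilde v$ cannot be omitted. There $|\tilde v|\le3\kappa$, so for small $\kappa$ this point is close to $T$. It is not close to $T\cap\overline V$, because near that set $\max_i\tilde b_i$ has a positive lower bound. Hence it is close to $T\setminus V$, where $v$ is smooth. If it lies in $\supp\chi$, then by compactness it is close to $(T\setminus V)\cap\supp\chi$.

It follows that $u$ is smooth near $\{u=0\}$. Near $\{u=0\}\cap\supp\chi$, all variables $\tilde w_i$ that cannot be omitted satisfy \eqref{eq:convex}. Denoting the partial derivatives of $\mathrm M_\kappa$ by $\lambda_i$, convexity gives
\[
\tr_P\nabla^2u\ge\sum_i\lambda_i\tr_P\nabla^2\tilde w_i>a\sum_i\lambda_i|d\tilde w_i|\ge a\,|du| .
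\]
Thus $u$ is good at its regular points near $\{u=0\}\cap\supp\chi$.

\emph{Step 4: The domain.} By Sard's theorem, we can choose a regular value $t<0$ of $u$ arbitrarily close to $0$. Set
\[
C=\{u\le t\chi\}\subset\{v\le0\}\subset E .
\]
In the interior of $\{\chi=1\}$, the boundary of $C$ is a regular level set of $u$, so it is smooth with $H>a$. Outside the closed balls we have $u=\tilde v$, and $\partial C$ is an arbitrarily small smooth perturbation of a part of $T\setminus V$. By Step~1, it is smooth there as well, with $H>a$ on $\supp\chi$. Outside $\supp\chi$, the set $C$ coincides with $E$, whose boundary has $H\ge a+1$ within $U$. Finally, the balls are disjoint from $Q$ and $v<0$ on $Q$. Hence $Q\subset\inter C$ for $t$ close to $0$.
\end{proof}

\end{document}
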